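\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\newcommand\dd{\mathbf{d}}
\newcommand\ee{\mathbf{e}}
\newcommand\nn{\mathbf{n}}
\newcommand\bb{\mathbf{b}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\g{\mathfrak{g}}
\newcommand\git{/\!\!/}

\begin{document}
\title{A two-sided criterion for rational singularities\\ of quiver moment maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the zero-fiber of a quiver moment map contains a simple representation. We give a necessary condition and a sufficient condition for it to have rational singularities. Both are numerical, both hold for arbitrary quivers, and they differ only by a factor of two. They lead to an exact classification in a class of quivers containing all totally negative ones. They also show that rational singularities fail for classical complete intersections of Kraft--Procesi, Kronheimer and Atiyah--Drinfeld--Hitchin--Manin.

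The criterion extends to moduli stacks of objects in 2-Calabi-Yau categories, where it compares the codimension of a stratum with the multiplicities of the simple summands. It gives both convergence and non-convergence results for counts of jets over finite fields.
\end{abstract}

\section{Introduction}

For a quiver $Q$ and a dimension vector $\dd$, consider the zero-fiber $X(Q,\dd)=\mu_{Q,\dd}^{-1}(0)$ of the moment map and the quiver variety $M(Q,\dd)=X(Q,\dd)\git\GL(\dd)$. Crawley-Boevey \cite{CB01} described by numerical inequalities the set $\Sigma$ of those $\dd$ for which $X(Q,\dd)$ contains a simple representation. He also showed that $X(Q,\dd)$ is then an integral complete intersection. For such a variety, having rational singularities is equivalent to irreducibility of all jet schemes \cite{Mus01}, and to convergence of normalized counts of jets over finite fields \cite{AA18,Gla19,Ver24}. The property is also a key hypothesis in the chiral quantization of quiver varieties \cite{CSYZ26}.

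Rational singularities are known when all entries of $\dd\in\Sigma$ are at most $1$ \cite{Wys17,HSS21}, and for one vertex with at least two loops, by work of Budur \cite{Bud21} following Aizenbud and Avni \cite{AA16}. Vernet \cite{Ver24} extended the latter result to totally negative quivers, and pointed out that the classification of all pairs $(Q,\dd)$ with rational singularities is open. Herbig, Schwarz and Seaton \cite{HSS21} and Coman, Shim, Yamazaki and Zhou \cite{CSYZ26} obtained further sufficient conditions from jets of \'etale slices. We know of no earlier numerical condition on $\dd\in\Sigma$ that is necessary.

\paragraph*{A numerical criterion}

We solve the classification problem for $\dd\in\Sigma$ up to a factor of two. For a dimension vector $\nn\leq\dd$, set
\[
c(\nn):=\dim M(Q,\dd)-\dim M(Q,\dd-\nn),\qquad
\kappa(\nn):=\sum_{i}\left\lfloor\frac{n_i^2}{4}\right\rfloor .
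\]
The integer $c(\nn)$ can be computed from the Euler form (Lemma \ref{Lem/Dim}). We write $|\dd|=\sum_i d_i$. If $|\dd|=1$, then $X(Q,\dd)$ is an affine space.

\begin{thm}\label{Thm/Main}
Let $Q$ be any quiver and let $\dd\in\Sigma$, with $|\dd|\geq2$.
\begin{enumerate}
\item If $c(\nn)>2\kappa(\nn)$ for all $0\neq\nn\leq\dd$, then $X(Q,\dd)$ has rational singularities.
\item If $X(Q,\dd)$ has rational singularities, then $c(\nn)>\kappa(\nn)$ for all $0\neq\nn\leq\dd$. Moreover $c(\nn)>2\kappa(\nn)$ whenever no arrow (loops included) has both ends in $\supp(\nn)$.
\end{enumerate}
\end{thm}

The constant $2$ in part 1 is optimal (Remark \ref{Rmk/Optimal}). We do not close the gap between the two conditions in general, but it does close for a large class of pairs. Call a vertex $i$ \emph{critical} if $d_i\geq2$ and $i$ carries at most one loop. In the following theorem, $(\cdot,\cdot)$ is the symmetrized Euler form, and the only obstruction is a configuration of type $\tilde D_4$.

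\begin{thm}\label{Thm/Class}
Let $\dd\in\Sigma$ and suppose that no arrow (loops included) has both ends at critical vertices. Then $X(Q,\dd)$ fails to have rational singularities if, and only if, there are a critical vertex $i$ and dimension vectors $\bb^1,\ldots,\bb^4$ such that
\[
\dd=2\epsilon_i+\bb^1+\bb^2+\bb^3+\bb^4,\qquad(\epsilon_i,\bb^k)=-1,\qquad(\bb^k,\bb^l)=0\ \text{ for }k\neq l .
\]
\end{thm}

The theorems of Budur and Vernet, and the case $\dd=\underline{1}$, all concern pairs without critical vertices. In the other direction, Theorem \ref{Thm/Main} shows that a simple representation does not guarantee rational singularities, even in the most familiar examples.

\begin{cor}\label{Cor/Examples}
The following varieties are of the form $X(Q,\dd)$ with $\dd\in\Sigma$.
\begin{enumerate}
\item Kronheimer's variety \cite{Kro89}, attached to an extended Dynkin quiver and its minimal imaginary root, has rational singularities in type $\tilde A$ and in no other type.
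\item The normal complete intersection which Kraft and Procesi \cite{KP79} attach to the nilpotent cone of $\mathfrak{gl}_k$ does not have rational singularities for $k\geq11$.
\item The variety of ADHM data of rank $r\geq2$ and charge $k$ has rational singularities if $k<4r$, and does not if $k\geq8r$.
\end{enumerate}
\end{cor}

\paragraph*{Moduli of objects in 2-Calabi-Yau categories}

Davison's local models \cite{Dav21} give the criterion an intrinsic form. Let $[Y/G]$ be a quotient stack coming from a 2-Calabi-Yau category, in the sense of \cite[\S2.5]{Ver24}. Examples are stacks of semistable sheaves on K3 surfaces and of modules over multiplicative preprojective algebras. Let $M_{\ee}$ be the locus in $M:=Y\git G$ of semisimple objects whose distinct simple summands have multiplicities $\ee=(e_1,\ldots,e_r)$.

\begin{thm}\label{Thm/2CY}
Suppose that $M$ is equidimensional and that simple objects are dense in $M$. Let $\ee$ range over the tuples with $|\ee|\geq2$ and $M_{\ee}\neq\emptyset$.
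\begin{enumerate}
\item If $\codim M_{\ee}>2\kappa(\ee)$ for all $\ee$, then $Y$ has rational singularities.
\item If $Y$ has rational singularities, then $\codim M_{\ee}>\kappa(\ee)$ for all $\ee$.
\end{enumerate}
\end{thm}

Our proofs do not use jet schemes. Instead we decide whether the canonical volume of the complex variety $X(Q,\dd)$ is locally finite. For the obstruction, we exhibit a bounded region of infinite volume, swept out by block matrices. Constructions of a similar flavour give the lower bounds on representation growth in \cite{LL08}.

For the sufficient condition, we pass to the Lie algebra by a Fourier transform, as in \cite{Hau06,Wys17}. The integrand is easy to bound in terms of eigenvalues, but adjoint orbits have infinite volume. We get around this by moving each matrix a bounded distance away from the discriminant. This idea comes from numerical linear algebra, where it is known as pseudospectral shattering \cite{BGKS19}. Koebe's one-quarter theorem then confines the eigenvectors to a region whose volume is governed by $\kappa$.

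Section \ref{Sect/Prelim} collects background on moment maps, slices and volumes. Theorem \ref{Thm/Main} is proved in Section \ref{Sect/Main}. In Section \ref{Sect/App}, we deduce the other results and their consequences for counts of jets.

\section{Preliminaries}\label{Sect/Prelim}

We work over $\CC$. We write $A\ll B$ if $A\leq CB$ for a constant $C$ depending only on $(Q,\dd)$, and $A\asymp B$ if $A\ll B\ll A$.

\subsection{Geometry of quiver moment maps}

Let $Q=(Q_0,Q_1,s,t)$ be a quiver, with $g_i$ loops at the vertex $i$. Let $(\epsilon_i)$ be the standard basis of $\mathbb{Z}^{Q_0}$, and put
\[
\langle\dd,\ee\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{a\in Q_1}d_{s(a)}e_{t(a)},\qquad
(\dd,\ee)=\langle\dd,\ee\rangle+\langle\ee,\dd\rangle,\qquad
p(\dd)=1-\langle\dd,\dd\rangle .
\]
Thus $p(\epsilon_i)=g_i$ and
\begin{equation}\label{Eq/Sum}
p(\dd+\ee)=p(\dd)+p(\ee)-1-(\dd,\ee).
\end{equation}
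Let $R=\bigoplus_a\mathrm{Hom}(\CC^{d_{s(a)}},\CC^{d_{t(a)}})$ and $\g=\bigoplus_i\mathfrak{gl}_{d_i}$. Let $\g_0\subset\g$ be the hyperplane where the total trace vanishes, and $N=\dim\g_0$. An element $\xi\in\g$ acts on $R$ by the operator
\[
(D_\xi x)_a=\xi_{t(a)}x_a-x_a\xi_{s(a)} .
\]
The moment map $\mu=\mu_{Q,\dd}:R\oplus R^*\to\g_0$ is characterized by $\tr(\xi\,\mu(x,y))=y(D_\xi x)$. Points of $X(Q,\dd)$ are modules over the preprojective algebra. We denote by $S_i$ the simple module of dimension $\epsilon_i$ on which all arrows act by zero.

\begin{prop}[{\cite[Thms. 1.2, 1.3 and 5.6]{CB01}}]\label{Prop/CB}
A nonzero $\dd\in\NN^{Q_0}$ lies in $\Sigma$ if, and only if, $p(\dd)>\sum_kp(\dd^k)$ for every decomposition $\dd=\sum_k\dd^k$ into at least two nonzero dimension vectors. In that case $X(Q,\dd)$ is a reduced, irreducible complete intersection of codimension $N$, and its general point is simple.

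For any $\dd$, the variety $M(Q,\dd)$ is stratified by semisimple types. The stratum of a module with distinct simple summands $L_1,\ldots,L_r$ has dimension $2\sum_kp(\dim L_k)$.
\end{prop}

Let $m(\dd)$ be the maximum of $\sum_kp(\dd^k)$ over all decompositions of $\dd$ into nonzero dimension vectors, with $m(0)=0$. The function $m$ is nonnegative and superadditive, and $m(\dd)=p(\dd)$ for $\dd\in\Sigma$.

\begin{lem}\label{Lem/Dim}
The maximum $m(\dd)$ is attained by a decomposition with all parts in $\Sigma$, and $\dim M(Q,\dd)=2m(\dd)$. If $\dd\in\Sigma$ and $|\dd|\geq2$, then $c(\nn)>0$ for all $0\neq\nn\leq\dd$, and $(\dd,\epsilon_i)\leq0$ for all $i$.
\end{lem}

\begin{proof}
A maximizing decomposition with as many parts as possible has all its parts in $\Sigma$. The parts with $p(\dd^k)>0$ can be realized by pairwise non-isomorphic simple modules. So the dimension formula follows from Proposition \ref{Prop/CB}.

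Now let $\dd\in\Sigma$ with $|\dd|\geq2$. Decomposing $\dd-\nn$ optimally and $\nn$ into basis vectors gives $p(\dd)>m(\dd-\nn)$. The last inequality is clear if $d_i=0$. Otherwise $p(\dd)>p(\dd-\epsilon_i)+p(\epsilon_i)$, and \eqref{Eq/Sum} gives $(\dd,\epsilon_i)\leq(\epsilon_i,\epsilon_i)-2\leq0$.
\end{proof}

\subsection{\'Etale slices and local models}\label{Subsect/Slices}

Let $L=\bigoplus_kL_k^{\oplus e_k}$ be a semisimple module of dimension $\dd$. Its auxiliary quiver $Q'$ has one vertex for each $L_k$, with $p(\dim L_k)$ loops, and $-(\dim L_k,\dim L_l)$ arrows between $k$ and $l\neq k$. One has $p_{Q'}(\ee)=p(\dd)$.

By \cite[\S4]{CB03} and \cite[Thm. 2.9]{Bud21}, the pointed stacks $([X(Q,\dd)/\GL(\dd)],L)$ and $([X(Q',\ee)/\GL(\ee)],0)$ have a common \'etale neighborhood, which is pulled back from a common \'etale neighborhood of the good quotients. By \cite[Thm. 5.11]{Dav21}, the same holds at any closed point of a quotient stack $[Y/G]$ coming from a 2-Calabi-Yau category, the double of $Q'$ being the Ext-quiver. See \cite[\S\S2.4--2.5]{Ver24} for both statements.

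These neighborhoods preserve automorphism groups of closed points. Hence $\ee$ lies in the set $\Sigma$ of $Q'$ if simple objects are dense. Having rational singularities is an open condition, local in the smooth topology, and $X(Q',\ee)$ is a cone. Every orbit closure contains a closed orbit. Therefore $X(Q,\dd)$, or $Y$, has rational singularities if, and only if, all its local models $X(Q',\ee)$ do.

\subsection{Rational singularities and volumes}

Let $\dd\in\Sigma$ and $X=X(Q,\dd)$. The map $\mu$ is a submersion along the smooth locus $X_{\mathrm{sm}}$. Dividing the volume form of $R\oplus R^*$ by that of $\g_0$ gives a top form $\omega$ on $X_{\mathrm{sm}}$, which generates the dualizing sheaf of $X$. Let $|\omega|^2$ be the associated measure.

\begin{lem}\label{Lem/Volume}
$X$ has rational singularities if, and only if, bounded subsets of $X_{\mathrm{sm}}$ have finite measure.
\end{lem}

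\begin{proof}
Let $\pi:\tilde X\to X$ be a resolution. As $X$ is Cohen-Macaulay, it has rational singularities exactly when $\pi_*\omega_{\tilde X}=\omega_X$ \cite[Thm. 5.10]{KM98}. This means that $\pi^*\omega$ is regular. A rational top form on a smooth variety is regular exactly when it is locally square integrable, and $\pi$ is proper.
\end{proof}

We also use two standard integration formulas. For $g=k\,\diag(2^{y_1},\ldots,2^{y_n})\,k'$ with $k,k'\in\mathrm{U}(n)$ and $y_1\geq\ldots\geq y_n$, a Haar measure on $\GL_n(\CC)$ is
\begin{equation}\label{Eq/Cartan}
\prod_{u<v}\sinh^2\big((y_u-y_v)\log2\big)\,dk\,dy\,dk' .
\end{equation}
Let $T$ be the diagonal torus. Under the finite-to-one parametrization $\xi=g\,\diag(z_1,\ldots,z_n)\,g^{-1}$ of regular semisimple matrices, Lebesgue measure pulls back to
\begin{equation}\label{Eq/Weyl}
\prod_{u\neq v}|z_u-z_v|^2\,dz\,d\dot g .
\end{equation}
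Here the product runs over ordered pairs, and $d\dot g$ is an invariant measure on $\GL_n(\CC)/T$.

\section{Rational singularities and the numerical criterion}\label{Sect/Main}

Throughout this section $\dd\in\Sigma$ and $|\dd|\geq2$. Theorem \ref{Thm/Main} rests on the following two propositions.

\begin{prop}\label{Prop/Obstruction}
Let $\ell=\sum_{i\in\supp(\dd)}g_i$. Choose real numbers $\alpha_i\geq0$ such that $\alpha_{s(a)}+\alpha_{t(a)}\leq2$ for every arrow $a$. If $X(Q,\dd)$ has rational singularities, then
\[
2p(\dd)-2\ell>\sum_i\alpha_i\left\lfloor\frac{d_i^2}{4}\right\rfloor .
\]
\end{prop}

\begin{prop}\label{Prop/Sufficient}
Suppose that
\begin{equation}\label{Eq/Hyp}
p(\dd)>\kappa(\nn)+\sum_{k=1}^rp(\dd^k)
\end{equation}
whenever $\dd=\nn+\dd^1+\ldots+\dd^r$, where all $\dd^k$ are nonzero and either $\nn\neq0$ or $r\geq2$. Then $X(Q,\dd)$ has rational singularities.
\end{prop}

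\begin{proof}[Proof of Theorem \ref{Thm/Main}]
1. If $\nn=0$, then \eqref{Eq/Hyp} holds because $\dd\in\Sigma$. If $\nn\neq0$, then $\sum_kp(\dd^k)\leq m(\dd-\nn)=p(\dd)-c(\nn)/2$, so \eqref{Eq/Hyp} holds by assumption.

2. Choose a semisimple module $L'$ in a stratum of $M(Q,\dd-\nn)$ of maximal dimension. Let $(Q',\ee)$ be the auxiliary pair of $L'\oplus\bigoplus_iS_i^{\oplus n_i}$. Then $|\ee|\geq2$, and the total number $\ell'$ of loops of $Q'$ is at least $m(\dd-\nn)$. Hence
\[
c(\nn)\geq2p_{Q'}(\ee)-2\ell' .
\]
The modules $S_i$, $i\in\supp(\nn)$, are vertices of $Q'$ with multiplicities at least $n_i$. They span the same graph in $Q'$ as $\supp(\nn)$ does in $Q$.

By Section \ref{Subsect/Slices}, Proposition \ref{Prop/Obstruction} applies to $(Q',\ee)$. Taking $\alpha=1$ at every vertex gives $c(\nn)>\kappa(\nn)$. If $\supp(\nn)$ spans no arrow, we may take $\alpha=2$ at these vertices $S_i$ and $\alpha=0$ elsewhere, which gives $c(\nn)>2\kappa(\nn)$.
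\end{proof}

\subsection{A bounded region of infinite volume}

\begin{proof}[Proof of Proposition \ref{Prop/Obstruction}]
The moment map does not involve the scalar parts of the loops. So $X=X^\circ\times\CC^{2\ell}$, where $X^\circ$ consists of the points with traceless loops. The form $\omega$ is the product of a constant form with a form $\omega^\circ$ on $X^\circ_{\mathrm{sm}}$. The latter is invariant under $\bar G=\GL(\dd)/\CC^\times$. It is homogeneous under scaling, of degree
\[
w=2\dim R-2\ell-2N=2p(\dd)-2\ell .
\]

Take a simple point $x_0\in X^\circ_{\mathrm{sm}}$. Its $\bar G$-orbit is closed and free, and is different from $\{0\}$ because $|\dd|\geq2$. So some homogeneous invariant of positive degree is nonzero at $x_0$. It follows that the stabilizer of $x_0$ in $\CC^\times\times\bar G$ is finite. Choose a smooth locally closed subvariety $S\ni x_0$ of $X^\circ_{\mathrm{sm}}$ whose tangent space at $x_0$ is complementary to that of the $(\CC^\times\times\bar G)$-orbit. After shrinking $S$, the morphism
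\[
\phi:\CC^\times\times\bar G\times S\to X^\circ_{\mathrm{sm}},\qquad(\tau,g,x)\mapsto\tau\,g\cdot x,
\]
is \'etale. In particular its fibers have bounded cardinality. By equivariance,
\[
\phi^*\omega^\circ=\tau^w\,\frac{d\tau}{\tau}\wedge dg\wedge\omega_S ,
\]
where $dg$ is an invariant form and $\omega_S$ vanishes nowhere. Fix a nonempty, relatively compact open subset $S_0\subset S$.

For a large integer $j$, consider the tuples $g\in\GL(\dd)$ whose $i$-th component has $\lfloor d_i/2\rfloor$ singular values in the interval $2^{j\alpha_i/2}[1,2]$ and the remaining ones in $2^{-j\alpha_i/2}[1,2]$. Let $\Omega_j$ be their image in $\bar G$. Since $\alpha_{s(a)}+\alpha_{t(a)}\leq2$, the elements of $\Omega_j$ act on $R\oplus R^*$ with norm at most $2^{j+1}$.

Put $A=\sum_i\alpha_i\lfloor d_i^2/4\rfloor$. By \eqref{Eq/Cartan}, these tuples form a set of Haar measure $\gg4^{jA}$. This set meets each coset of $\CC^\times$ in a set of bounded measure, so $\Omega_j$ also has measure $\gg4^{jA}$. The sets
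\[
\{2^{-j-1}<|\tau|\leq2^{-j}\}\times\Omega_j\times S_0
\]
are pairwise disjoint, and $\phi$ maps them all into one bounded subset of $X^\circ$. The $j$-th set has $|\phi^*\omega^\circ|^2$-measure $\gg4^{j(A-w)}$. By Lemma \ref{Lem/Volume} these measures have a finite sum. Hence $A<w$.
\end{proof}

\subsection{Matrices with separated spectrum}

We turn to Proposition \ref{Prop/Sufficient}. All spaces of matrices carry their standard Hermitian norms. For $\xi\in\g$, put
\[
F(\xi):=\det(1+D_\xi^*D_\xi)^{-1}.
\]

\begin{lem}\label{Lem/Fourier}
If $F$ is integrable on $\{\xi\in\g:|\tr\xi|\leq1\}$, then $X$ has rational singularities.
\end{lem}

\begin{proof}
Since $F$ is unchanged by adding a scalar to $\xi$, it is integrable on $\g_0$. Let $\gamma$ be the probability measure on $R\oplus R^*$ with density proportional to $\exp(-\|x\|^2-\|y\|^2)$. Integrating first in $y$ and then in $x$, we find
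\[
\int\exp\big(2\sqrt{-1}\,\mathrm{Re}\tr(\xi\mu)\big)\,d\gamma=\int\exp(-\|D_\xi x\|^2)\,d\gamma=F(\xi).
\]
Thus $\mu_*\gamma$ has an integrable Fourier transform, and hence a bounded density. So $\gamma(\|\mu\|\leq\rho)\ll\rho^{2N}$ for all $\rho>0$.

Near a point of $X_{\mathrm{sm}}$, the components of $\mu$ are part of a coordinate system. By Fubini's theorem, every compact set $K\subset X_{\mathrm{sm}}$ satisfies
\[
\int_K\exp(-\|x\|^2-\|y\|^2)\,|\omega|^2\ll\liminf_{\rho\to0}\rho^{-2N}\gamma(\|\mu\|\leq\rho)\ll1,
\]
uniformly in $K$. Now apply Lemma \ref{Lem/Volume}.
\end{proof}

For operators $D,E$ on a Hermitian space, we have
\[
1+(D+E)^*(D+E)\leq2(1+\|E\|^2)(1+D^*D).
\]
Consequently,
\begin{equation}\label{Eq/Perturb}
F(\xi+\eta)\asymp F(\xi)\ \text{ if }\|\eta\|\ll1,\qquad
F(\xi)\ll|\det(D_\xi+E)|^{-2}\ \text{ if }\|E\|\ll1 .
\end{equation}

Let $\Delta(\xi)$ be the discriminant of the characteristic polynomial of $\xi$ acting on $\bigoplus_i\CC^{d_i}$. It is a nonzero polynomial on $\g$. It also vanishes when eigenvalues at two different vertices coincide. Let $\g^\varepsilon$ be the set of $\xi$ at distance at least $\varepsilon$ from $\{\Delta=0\}$.

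\begin{lem}\label{Lem/Shatter}
There are constants $\varepsilon,C>0$ such that
\[
\int_{|\tr\xi|\leq1}F\ll\int_{\xi\in\g^\varepsilon,\ |\tr\xi|\leq C}F .
\]
\end{lem}

\begin{proof}
Polynomials $f$ on $\g$ of degree at most $\deg\Delta$ form a finite-dimensional space. So there is $C'\geq1$ such that all of them satisfy
\[
\sup_{\|\eta\|\leq2}\|df(\eta)\|\leq C'\sup_{\|\eta\|\leq1}|f(\eta)| .
\]
Put $\varepsilon=1/(2C')$. If $f\neq0$ and $\eta_0$ maximizes $|f|$ on the unit ball, then $f$ has no zero at distance less than $2\varepsilon$ from $\eta_0$.

Apply this to $f(\eta)=\Delta(\xi+\eta)$. It shows that for every $\xi$, the intersection of $\g^\varepsilon$ with the ball $B(\xi,2)$ contains a ball of radius $\varepsilon$. By \eqref{Eq/Perturb}, $F(\xi)\ll\int_{\g^\varepsilon\cap B(\xi,2)}F$. Integrate over $\xi$ and exchange the integrals.
\end{proof}

Fix such an $\varepsilon$, and an index set $U=\bigsqcup_iU_i$ with $|U_i|=d_i$. For $\xi\in\g^\varepsilon$, let $z_u$, $u\in U_i$, be the eigenvalues of $\xi_i$, and let $P_u$ be the corresponding spectral projectors. These have rank one, and $\|P_u\|\geq1$. The first part of the next lemma is a variant of Wilkinson's observation that a matrix with an ill-conditioned eigenvalue is close to one with a multiple eigenvalue \cite{Wil72}.

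\begin{lem}\label{Lem/Koebe}
For $\xi\in\g^\varepsilon$, we have $|z_u-z_v|\geq\frac{\varepsilon}{4}\|P_u\|$ for all $u\neq v$ in $U$. Moreover,
\[
F(\xi)\ll\prod_{a\in Q_1}\ \prod_{\substack{u\in U_{s(a)},\,v\in U_{t(a)}\\u\neq v}}|z_u-z_v|^{-2}\ \cdot\ \prod_{i\in Q_0}\prod_{u\in U_i}\|P_u\|^{-2g_i}.
\]
\end{lem}

\begin{proof}
Fix a vertex $i$ and unit vectors $f,h\in\CC^{d_i}$ such that $\beta_u:=h^*P_uf\neq0$ for all $u\in U_i$. Let $\chi_\tau$ be the characteristic polynomial of $\xi_i+\tau fh^*$. Then
\begin{equation}\label{Eq/RankOne}
\chi_\tau(z)=\chi_0(z)\Big(1-\tau\sum_{v\in U_i}\frac{\beta_v}{z-z_v}\Big),\qquad
\chi_\tau(z_v)=-\tau\beta_v\chi_0'(z_v)\quad(v\in U_i).
\end{equation}
For $|\tau|<\varepsilon$, the discriminant $\Delta$ does not vanish at the perturbed element of $\g$. So each $z_u$, $u\in U_i$, extends to a holomorphic root $z_u(\tau)$ of $\chi_\tau$ on this disc, with $z_u'(0)=\beta_u$.

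This function omits every $z_v$ with $v\notin U_i$, because $\Delta\neq0$. For $\tau\neq0$ it omits every $z_v$ with $v\in U_i$, by \eqref{Eq/RankOne}. It is injective, because $1/\tau=\sum_v\beta_v/(z_u(\tau)-z_v)$ for $\tau\neq0$. By Koebe's theorem its image contains the open disc of radius $\varepsilon|\beta_u|/4$ around $z_u$. Thus $|z_u-z_v|\geq\varepsilon|\beta_u|/4$ for $v\neq u$. The admissible pairs $(f,h)$ are dense, so taking the supremum proves the first claim.

The operator $D_\xi$ is a direct sum over arrows. For an arrow that is not a loop, its determinant is the product of the differences $z_v-z_u$. For a loop at $i$, we add the bounded operator $x\mapsto fh^*x$. By \eqref{Eq/RankOne}, the determinant then has absolute value
\[
\prod_{u\in U_i}|\chi_1(z_u)|=\prod_{u\in U_i}|\beta_u|\prod_{\substack{u,v\in U_i\\u\neq v}}|z_u-z_v| .
\]
The ratio $|\beta_u|/\|P_u\|$ is the product of the distances from $f$ and from $h$ to two hyperplanes. Given any $d_i$ hyperplanes, some unit vector is at distance $\gg1$ from all of them. So we can arrange that $|\beta_u|\gg\|P_u\|$ for all $u\in U_i$. The second claim now follows from \eqref{Eq/Perturb}.
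\end{proof}

\subsection{The volume of a set of eigenbases}

The function $\kappa$ enters through the next lemma. It is an archimedean analogue of Birkhoff's count of subgroups of a finite abelian group \cite{Bir35}. For $g\in\GL_n(\CC)$, put $P_u=gE_{uu}g^{-1}$, where $E_{uu}$ is a diagonal matrix unit.

\begin{lem}\label{Lem/Eigenbases}
Let $r_1,\ldots,r_n\in\NN$ and $\nu(j)=\sharp\{u:r_u>j\}$. The set of $\dot g\in\GL_n(\CC)/T$ with $\|P_u\|\leq2^{r_u+1}$ for all $u$ has measure
\[
\ll(1+\max_ur_u)^n\cdot4^{\sum_{j\in\NN}\lfloor\nu(j)^2/4\rfloor},
\]
with an implied constant depending only on $n$.
\end{lem}

\begin{proof}
Up to a constant, this measure is the Haar measure of the set of representatives $g$ whose columns have norms in $[1,2]$. The norm $\|P_u\|$ is the product of the norms of the $u$-th column of $g$ and the $u$-th row of $g^{-1}$. So that row has norm at most $2^{r_u+1}$.

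Write $g^{-1}=k\,\diag(2^{y_v})\,k'$ as in \eqref{Eq/Cartan}. Since $\|g\|\ll1$, all $y_v$ lie in an interval $[-C,\,C+\max_ur_u]$, where $C$ depends only on $n$. The bound on the rows gives
\begin{equation}\label{Eq/Box}
|k_{uv}|\ll2^{-(y_v-r_u)_+},\qquad\text{where }x_+=\max(x,0).
\end{equation}

Fix $y$, and let $K\subset\mathrm{U}(n)$ be the set defined by \eqref{Eq/Box}. Let $B$ be a fixed compact neighborhood of $1$ in the group of upper triangular matrices with positive diagonal. Since $y_1\geq\ldots\geq y_n$, the elements of $KB$ satisfy \eqref{Eq/Box} with a larger constant. So $KB$ has Lebesgue measure $\ll4^{-\sum_{u,v}(y_v-r_u)_+}$. By the Iwasawa decomposition, that measure is a fixed multiple of the Haar measure of $K$.

By \eqref{Eq/Cartan}, it remains to integrate $4^{\Phi(y)}$ over $y$, where
\[
\Phi(y)=\sum_{u<v}(y_u-y_v)-\sum_{u,v}(y_v-r_u)_+ .
\]
For real $x$, put $\lambda(x)=\sharp\{v:y_v>x\}$ and $\nu(x)=\sharp\{u:r_u>x\}$. Then
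\[
\Phi(y)=\int_{\mathbb{R}}\big(\lambda(n-\lambda)-\lambda(n-\nu)\big)\,dx=\int_{\mathbb{R}}\lambda(\nu-\lambda)\,dx .
\]
The integrand vanishes for $x<-C$, and is everywhere at most $\lfloor\nu(x)^2/4\rfloor$. Hence $\Phi(y)\leq Cn^2+\sum_{j\in\NN}\lfloor\nu(j)^2/4\rfloor$. The range of $y$ has volume $\ll(1+\max_ur_u)^n$.
\end{proof}

\subsection{Summation over scales}

We now sum over nested clusters of eigenvalues. When $\dd=\underline{1}$, this parallels the sum over chains of flats in \cite{Wys17}.

\begin{proof}[Proof of Proposition \ref{Prop/Sufficient}]
By Lemmas \ref{Lem/Fourier} and \ref{Lem/Shatter}, it suffices to show that $F$ is integrable on $\{\xi\in\g^\varepsilon:|\tr\xi|\leq C\}$. We use \eqref{Eq/Weyl} at each vertex.

Put $r_u=\lfloor\log_2\|P_u\|\rfloor\in\NN$. For $j\in\NN$, let $\pi_j$ be the finest partition of $U$ in which $u$ and $v$ share a block whenever $|z_u-z_v|<2^{j-2}\varepsilon$. By Lemma \ref{Lem/Koebe},
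\begin{equation}\label{Eq/Singleton}
\{u\}\text{ is a block of }\pi_j\text{ for all }j\leq r_u .
\end{equation}
For $u\neq v$, let $h_{uv}\geq1$ be the least $j$ for which $u$ and $v$ share a block of $\pi_j$. Then $|z_u-z_v|\asymp2^{h_{uv}}$, and $h_{uv}$ is the number of partitions $\pi_j$ separating $u$ from $v$. Let $H=\max h_{uv}$. By \eqref{Eq/Singleton}, $r_u<H$ for all $u$.

We fix the integers $(h_{uv})$ and $(r_u)$ and estimate the corresponding part of the integral. For a block $\beta$, let $\dd^\beta=(|\beta\cap U_i|)_i$. Let $\nn(j)$ be the dimension vector with entries $n_i(j)=\sharp\{u\in U_i:r_u>j\}$. There are four factors, each bounded by a product over $0\leq j<H$.

\emph{Eigenvalues.} Choose a tree with vertex set $U$ in which every block of every $\pi_j$ is connected. It has exactly $|\pi_j|-1$ edges $uv$ with $h_{uv}>j$. The differences $z_u-z_v$ along its edges, together with $\sum_uz_u$, are linear coordinates on $\CC^U$. So $z$ ranges over a set of volume $\ll\prod_j4^{|\pi_j|-1}$.

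\emph{Eigenvectors.} By Lemma \ref{Lem/Eigenbases}, these range over a set of measure $\ll H^{|\dd|}\prod_j4^{\kappa(\nn(j))}$.

\emph{Differences of eigenvalues.} Multiplying the Jacobians \eqref{Eq/Weyl} by the first product in Lemma \ref{Lem/Koebe} gives a quantity $\ll\prod_j4^{\sigma_j}$, where
\[
\sigma_j=\sum_{\substack{\beta,\beta'\in\pi_j\\\beta\neq\beta'}}\langle\dd^\beta,\dd^{\beta'}\rangle=\langle\dd,\dd\rangle-\sum_{\beta\in\pi_j}\langle\dd^\beta,\dd^\beta\rangle .
\]

\emph{Loops.} The second product in Lemma \ref{Lem/Koebe} is at most $\prod_j4^{-\sum_ig_in_i(j)}$.

Altogether this part of the integral is $\ll H^{|\dd|}\prod_{j<H}4^{E_j}$, where
\[
E_j=\sum_{\beta\in\pi_j}p(\dd^\beta)-\sum_ig_in_i(j)+\kappa(\nn(j))-p(\dd).
\]
By \eqref{Eq/Singleton}, each $u\in U_i$ with $r_u>j$ is a block of $\pi_j$ by itself, and contributes $p(\epsilon_i)=g_i$ to the first sum. These terms cancel the second sum. Let $\dd^1,\ldots,\dd^r$ be the dimension vectors of the other blocks. Then
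\[
\dd=\nn(j)+\sum_k\dd^k,\qquad E_j=\kappa(\nn(j))+\sum_kp(\dd^k)-p(\dd).
\]
For $j<H$, the partition $\pi_j$ has at least two blocks, so $\nn(j)\neq0$ or $r\geq2$. Hypothesis \eqref{Eq/Hyp} therefore gives $E_j\leq-1$.

For each $H$ there are at most $H^{|\dd|^2}$ choices of $(h_{uv})$ and $(r_u)$. The whole integral is thus
\[
\ll\sum_{H\geq1}H^{|\dd|^2+|\dd|}\,4^{-H}<\infty.\qedhere
\]
\end{proof}

\section{Applications}\label{Sect/App}

\subsection{Classification results for quivers}

\begin{lem}\label{Lem/Critical}
In Theorem \ref{Thm/Main}.1, it suffices to consider vectors $\nn$ supported on critical vertices.
\end{lem}

\begin{proof}
Write $\nn=\nn'+\nn''$, with $\nn'$ supported on critical vertices and $\nn''$ on the others. If $n_i''\geq2$, then $g_i\geq2$, so $m(n_i''\epsilon_i)\geq1+(n_i'')^2$. By superadditivity, $m(\nn'')\geq\kappa(\nn'')$, with strict inequality if $\kappa(\nn'')>0$. Superadditivity also gives $c(\nn)\geq c(\nn')+2m(\nn'')$. This proves $c(\nn)>2\kappa(\nn)$ when $\nn'\neq0$ or $\kappa(\nn'')>0$. In the remaining case $\kappa(\nn)=0<c(\nn)$, by Lemma \ref{Lem/Dim}.
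\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm/Class}]
We may assume $|\dd|\geq2$. By hypothesis, critical vertices carry no loop. A decomposition as in the statement gives $p(\dd)=1+\sum_kp(\bb^k)$. Hence $c(2\epsilon_i)\leq2=2\kappa(2\epsilon_i)$, and Theorem \ref{Thm/Main}.2 rules out rational singularities.

Conversely, suppose that the singularities are not rational. By Lemma \ref{Lem/Critical}, some $\nn\neq0$ supported on critical vertices satisfies $c(\nn)\leq2\kappa(\nn)$. Take a maximal such $\nn$. Write $\dd-\nn=\dd^1+\ldots+\dd^r$, with $\dd^k\in\Sigma$ and $\sum_kp(\dd^k)=m(\dd-\nn)$. No $\dd^k$ equals $\epsilon_i$ with $i$ critical, since it could then be added to $\nn$. In particular, no basis vector at a loop-free vertex occurs twice among the $\dd^k$.

By the last inequality of Lemma \ref{Lem/Dim}, any two members of the family
\[
\dd^1,\ldots,\dd^r,\quad\epsilon_i\ \ (i\in\supp(\nn))
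\]
have nonpositive pairing. Let $\Gamma$ be the graph on this family in which the number of edges between two members is minus their pairing. It is connected, by \eqref{Eq/Sum} and because $\dd\in\Sigma$. The vertices $\epsilon_i$ are pairwise non-adjacent, and their degrees are
\[
f_i=-(\epsilon_i,\dd-\nn)\geq2n_i .
\]
Let $E$ be the number of edges among the $\dd^k$. The first Betti number of $\Gamma$ is $b_1=1-r+E+\sum_i(f_i-1)$. Expanding $p(\dd)$, we get
\[
\frac{c(\nn)}{2}=1-r+E+\sum_i(n_if_i-n_i^2)=b_1+\sum_i(n_i-1)(f_i-n_i-1).
\]
The $i$-th term is at least $(n_i-1)^2\geq\lfloor n_i^2/4\rfloor$. It equals $\lfloor n_i^2/4\rfloor$ only if $n_i=1$, or if $n_i=2$ and $f_i=4$.

Since $0<c(\nn)\leq2\kappa(\nn)$, the graph $\Gamma$ is a tree, and some $i$ has $n_i=2$ and $f_i=4$. Removing $\epsilon_i$ leaves four subtrees. Summing the vectors $\dd^l$ and $n_j\epsilon_j$ over each subtree gives the required $\bb^1,\ldots,\bb^4$.
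\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor/Examples}]
In the first two cases, $\dd$ lies in the fundamental region and is not among the exceptions listed in \cite[Thm. 8.1]{CB01}. So $\dd\in\Sigma$.

1. In type $\tilde A$ there is no critical vertex. In the other types $\dim M(Q,\dd)=2$, and some loop-free vertex has $d_i\geq2$. Hence $c(2\epsilon_i)\leq2\kappa(2\epsilon_i)$.

2. The quiver is a chain with dimensions $1,2,\ldots,k-1$, whose last vertex is joined by $k$ arrows to an extra vertex of dimension $1$. We have $\dim M(Q,\dd)=k(k-1)$. Let $\nn$ agree with $\dd$ at the chain vertices $k-1,k-3,\ldots$ and vanish elsewhere. Its support spans no arrow. Moreover $2\kappa(\nn)$ equals $k(k^2-1)/12$ for $k$ odd, and $k(k^2-4)/12$ for $k$ even. For $k\geq11$ this is at least $k(k-1)\geq c(\nn)$.

3. The quiver has a vertex of dimension $1$, joined by $r$ arrows to a vertex of dimension $k$ carrying one loop. Here $p(1,k)=rk$ and $p(0,j)=1$ for $j\geq1$. Since $r\geq2$, it follows that $(1,k)\in\Sigma$ for all $k$, and that $c(0,j)=2rj$. By Lemma \ref{Lem/Critical}, only the vectors $\nn=(0,j)$ matter. Now $2rj>2\lfloor j^2/4\rfloor$ for $0<j<4r$, whereas $2rj=\lfloor j^2/4\rfloor$ for $j=8r$.
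\end{proof}

\begin{rmk}\label{Rmk/Optimal}
For $\tilde D_4$ and its minimal imaginary root, $c(\nn)=2\geq2\kappa(\nn)$ for all $0\neq\nn\leq\dd$. So Theorem \ref{Thm/Main}.1 becomes false if the constant $2$ is lowered, or if equality is allowed. The range $4r\leq k<8r$ for ADHM data shows the kind of case that Theorem \ref{Thm/Main} leaves open.
\end{rmk}

\subsection{Moduli of 2-Calabi-Yau categories}

\begin{proof}[Proof of Theorem \ref{Thm/2CY}]
Let $x\in M$, with auxiliary pair $(Q',\ee)$. By Section \ref{Subsect/Slices}, $\ee$ lies in the set $\Sigma$ of $Q'$, and $\dim M=2p_{Q'}(\ee)$. The \'etale-local identification of $M$ with $M(Q',\ee)$ preserves multiplicities, since these are determined by automorphism groups. We may assume $|\ee|\geq2$.

1. We check the hypothesis of Theorem \ref{Thm/Main}.1 for $(Q',\ee)$. Let $0\neq\nn\leq\ee$. Add $\bigoplus_iS_i^{\oplus n_i}$ to a module in a stratum of $M(Q',\ee-\nn)$ of maximal dimension. By Proposition \ref{Prop/CB}, the result lies in a stratum of codimension at most $c(\nn)$. Its multiplicities $\ee'$ satisfy $|\ee'|\geq2$ and $\kappa(\ee')\geq\kappa(\nn)$. This stratum is stable under scaling, so it has the same dimension in every neighborhood of $0$. Hence
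\[
c(\nn)\geq\codim M_{\ee'}>2\kappa(\ee')\geq2\kappa(\nn).
\]
So all local models of $Y$ have rational singularities.

2. The closed orbits in $X(Q',\ee)$ with stabilizer isomorphic to $\GL(\ee)$ are the fixed points. These form an affine space of dimension $2\ell'$, where $\ell'$ is the number of loops of $Q'$. So $M_{\ee}$ has codimension $2p_{Q'}(\ee)-2\ell'$ at $x$. Proposition \ref{Prop/Obstruction}, with all $\alpha_i=1$, shows that this exceeds $\kappa(\ee)$.
\end{proof}

\begin{exmp}
Consider a projective elliptic K3 surface with a fiber $f=2C_0+C_1+\ldots+C_4$ of type $I_0^*$. The sheaves $\mathcal{O}_{C_i}(-1)$ are stable and have Euler characteristic $0$. Therefore
\[
\mathcal{O}_{C_0}(-1)^{\oplus2}\oplus\bigoplus_{i=1}^4\mathcal{O}_{C_i}(-1)
\]
is polystable for every polarization. Its auxiliary pair is $\tilde D_4$ with its minimal imaginary root. So the Quot scheme atlas of the stack of semistable sheaves with Mukai vector $(0,f,0)$ does not have rational singularities.
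\end{exmp}

\subsection{Counts of jets}

Let $Z$ be an affine scheme of finite type over $\mathbb{Z}$ such that $Z_{\bar{\mathbb{Q}}}$ is an equidimensional local complete intersection. By \cite[\S2.6]{Ver24}, which builds on \cite{Wys17,AA18,Gla19}, $Z_{\bar{\mathbb{Q}}}$ has rational singularities if, and only if, the sequence
\[
q^{-j\dim Z_{\mathbb{Q}}}\cdot\sharp Z(\mathbb{F}_q[t]/(t^j)),\qquad j\geq1,
\]
converges for all finite fields $\mathbb{F}_q$ of large enough characteristic. Theorem \ref{Thm/Main} therefore has the following arithmetic form.

\begin{cor}
Let $\dd\in\Sigma$, with $|\dd|\geq2$. If $c(\nn)>2\kappa(\nn)$ for all $0\neq\nn\leq\dd$, then the normalized counts of jets of $X(Q,\dd)$ converge over all finite fields of large enough characteristic. If $c(\nn)\leq\kappa(\nn)$ for some $0\neq\nn\leq\dd$, then they fail to converge over finite fields of infinitely many characteristics.
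\end{cor}

\end{document}
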